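\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{problem}[thm]{Problem}
\newcommand{\tw}{\tau_{WC}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{Simple fast strategies in Waiter-Client games on $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clemens, Gupta, Hamann, Haupt, Mikala\v{c}ki and Mogge proved that, in the unbiased Waiter-Client game on $K_n$, Waiter needs at most $n$ rounds to force any given spanning tree of maximum degree at most $\varepsilon\sqrt n$. We give a short, self-contained proof, based on one greedy rule and a small reserve of vertices. It covers spanning forests as well, and hence tree factors. We also correct the example showing that $n$ rounds may be necessary, and give short proofs of their theorems on perfect matchings, Hamilton cycles and pancyclic graphs.
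\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positional games}
In a positional game, two players divide the elements of a finite board between them, and a family $\cF$ of \emph{winning sets} decides the outcome (see~\cite{HKSSbook}). In a Maker-Breaker game they take turns, and Maker tries to collect a whole winning set. On the edge set of $K_n$ she usually succeeds with ease, so one asks how many rounds she needs. We consider this question for another way of dividing the board.

\subsection{Waiter-Client games}
These games go back to Beck~\cite{Beck}. In each round of the game with bias $b$, Waiter offers $b+1$ free edges of $K_n$. Client keeps one of them and Waiter receives the others. The game is \emph{unbiased} if $b=1$. We write $\tw(\cF,b)$ for the least number of rounds in which Waiter can force Client to own a member of $\cF$. For a graph $G$ on $n$ vertices, $\cF_G$ is the family of copies of $G$ in $K_n$.

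Clemens, Gupta, Hamann, Haupt, Mikala\v{c}ki and Mogge~\cite{CGHHMM} studied $\tw$ for several spanning structures. Apart from the explicit constants, all six theorems below are theirs. Our main object is their spanning tree theorem, Theorem~\ref{thm:tree}, which has the longest proof in~\cite{CGHHMM} and builds on their matching and Hamiltonicity strategies.

\head{Perfect matching game.}
Let $\mathcal{PM}_n$ be the family of perfect matchings of $K_n$. For large even $n$, Maker needs $\frac n2+1$ rounds to build one~\cite{HKSS}, and so does Waiter.

\begin{thm}\label{thm:pm}
If $n\ge 8$ is even, then $\tw(\mathcal{PM}_n,1)=\frac n2+1$.
\end{thm}

\head{Hamiltonicity game.}
For the family $\mathcal H_n$ of Hamilton cycles, Waiter again matches the speed of Maker, which was determined by Hefetz and Stich~\cite{HS}.

\begin{thm}\label{thm:ham}
If $n\ge 11$, then $\tw(\mathcal H_n,1)=n+1$.
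\end{thm}

Short proofs of statements very close to these two were given by Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and Mogge~\cite[Lemmas 3.1--3.3]{AABCHM}. In both games, the cost of a bias is at most linear.

\begin{thm}\label{thm:biased}
There are $\delta,D>0$ such that, for large $n$ and $1\le b\le\delta n$, we have $\tw(\mathcal H_n,b)\le n+Db$ and, if $n$ is even, $\tw(\mathcal{PM}_n,b)\le \frac n2+Db$.
\end{thm}

\head{Pancyclicity game.}
Let $\mathcal{PC}_n$ consist of the subgraphs of $K_n$ that have a cycle of every length from $3$ to $n$.

\begin{thm}\label{thm:pan}
We have $\tw(\mathcal{PC}_n,1)=n+(1+o(1))\log_2 n$.
\end{thm}

\head{Fixed spanning trees.}
Fast strategies for building a prescribed spanning tree were found for Maker in~\cite{FHK} and~\cite{CFGHL}. For Waiter the result is as follows.

\begin{thm}[Main theorem]\label{thm:tree}
Let $n$ be large. Every tree $T$ with $n$ vertices and $\Delta(T)\le\frac1{10}\sqrt n$ satisfies
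\[ n-1\le \tw(\cF_T,1)\le n. \]
Each of the two values is attained by an $n$-vertex tree of maximum degree at most $3$.
\end{thm}

It was later shown in~\cite{AABCHM} that Waiter still wins if $\Delta(T)<(\frac13-\varepsilon)n$. The bound there is $n+O(\sqrt n)$ rounds, so it does not give Theorem~\ref{thm:tree}.

We keep the outline used in~\cite{CFGHL,CGHHMM,FHK}: remove from $T$ a long path of vertices of degree $2$ or a large matching of leaf edges, embed the rest, and put the removed part back. The difficulty lies in the matching case, because edges rejected early on may obstruct the matching. In~\cite{CGHHMM} the total number of obstructing edges is kept below a small multiple of $\sqrt n$. This takes a specially chosen matching, a three-way case distinction in each round, four invariants and a separate analysis of the final rounds.

None of this is needed if Waiter sets aside about $\sqrt n$ vertices at the start and matches them last. Each of the other vertices then has about $\sqrt n$ possible partners when its turn comes. So it suffices that no \emph{single} vertex meets more than about $\sqrt n$ obstructing edges, and this follows by averaging if Waiter always prefers vertices of small degree in her own graph. One greedy lemma then serves both cases.

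The tightness of the upper bound needs a new argument, since the tree proposed for it in the arXiv version of~\cite{CGHHMM} can be forced in $n-1$ rounds. We explain this at the end of Section~\ref{sec:trees}.

\head{Tree factor game.}
Our proof does not use that $T$ is connected. It therefore applies directly to the family $\cF_{n,T\text{-fac}}$ of spanning subgraphs of $K_n$ all of whose components are copies of $T$.

\begin{thm}\label{thm:factor}
Fix a tree $T$ on $k\ge2$ vertices. If $n$ is a large multiple of $k$, then
\[ \tfrac{k-1}{k}n\le\tw(\cF_{n,T\text{-fac}},1)\le\tfrac{k-1}{k}n+1. \]
For each $k\ge30$, both values are attained by suitable trees.
\end{thm}

\head{Organisation of the paper.}
Sections~\ref{sec:pm} and~\ref{sec:ham} contain the two finishing strategies, from which Theorems~\ref{thm:pm} and~\ref{thm:ham} follow. Section~\ref{sec:pan} treats pancyclicity. Theorems~\ref{thm:tree} and~\ref{thm:factor} are proved in Section~\ref{sec:trees}, using only Sections~\ref{sec:pm} and~\ref{sec:ham}. Section~\ref{sec:biased} deals with biased games and is the only place where an outside result is used. Section~\ref{sec:end} contains some final remarks.

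\head{Notation.}
We write $v(G)$, $e(G)$ and $\Delta(G)$ for the order, size and maximum degree of a graph $G$, and $d_G(x)$ for the degree of $x$. A \emph{leaf matching} in a forest is a matching in which every edge contains a leaf. The current graphs of Waiter and Client are $W$ and $C$. Their edges are \emph{claimed}, and all other edges are \emph{free}. Outside Section~\ref{sec:biased}, all games are unbiased.

\section{Unbiased perfect matching game}\label{sec:pm}

The strategy below stretches the five-round strategy for $K_{4,4}$ from~\cite[Section 2]{CGHHMM} to the whole board. The set $Z$ will later be Waiter's reserve.

\begin{thm}\label{thm:matching}
Let $X$ and $Y$ be disjoint sets of $k$ vertices each, and let $Z\subseteq Y$ with $|Z|\ge4$. Suppose that all edges between $X$ and $Z$ are free, and that each vertex of $Y\setminus Z$ sends at most $|Z|-2$ claimed edges to $X$. Then Waiter can force a perfect matching between $X$ and $Y$ in $k+1$ further rounds.
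\end{thm}

\begin{proof}
Fix $x_0\in X$.

\head{Stage I:} In two rounds Waiter offers four edges from $x_0$ to $Z$. Client takes two of them, say $x_0z_1$ and $x_0z_2$.

\head{Stage II:} Waiter lists the $k-2$ vertices of $Y\setminus\{z_1,z_2\}$, putting those in $Z$ last. For each $y$ in turn she offers two free edges from $y$ to unmatched vertices of $X\setminus\{x_0\}$. Client's edge is added to the matching.

\head{Stage III:} One vertex $x\in X\setminus\{x_0\}$ is still unmatched. Waiter offers the free edges $xz_1$ and $xz_2$. Client matches $x$ to one of $z_1,z_2$, and the other is matched to $x_0$.

\head{Strategy discussion:} Only Stage~II needs checking. If $j$ vertices follow $y$ in the list, then $j+2$ vertices of $X\setminus\{x_0\}$ are unmatched when $y$ is reached, and the strategy has not yet offered an edge from $y$ to any of them. If $y\in Z$, all these $j+2$ edges are free. If $y\notin Z$, then $j\ge|Z|-2$, so at least two of them are free.
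\end{proof}

For lower bounds we use the following notion. A graph $G$ with at least one edge is \emph{uniquely completable} if, for every $e\in E(G)$, the only pair $f$ of vertices with $G-e+f\cong G$ is $f=e$.

\begin{obs}\label{obs:unique}
If $G$ is uniquely completable and $v(G)=n$, then $\tw(\cF_G,1)\ge e(G)+1$. Every graph in which all degrees are odd is uniquely completable.
\end{obs}

\begin{proof}
Suppose that, after $e(G)-1$ rounds, some edge would complete a copy of $G$ in $C$. Then $C$ is a copy of some $G-e$, so this edge is unique and Client can refuse it. If all degrees of $G$ are odd, then the ends of $e$ are the only vertices of even degree in $G-e$, so $f$ must join them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pm}]
Split $V(K_n)$ into halves $X$ and $Y$, and apply Theorem~\ref{thm:matching} with $Z=Y$. Observation~\ref{obs:unique} gives the lower bound.
\end{proof}

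\section{Unbiased Hamiltonicity game}\label{sec:ham}

The next lemma and its proof are from~\cite[Lemma 3.1]{AABCHM}.

\begin{lemma}\label{lem:path}
For $m\ge5$, Waiter can force a Hamilton path of $K_m$ in $m-1$ rounds.
\end{lemma}

\begin{proof}
In two rounds Waiter offers four edges at one vertex $a$. This gives a path on three vertices with middle vertex $a$. She then takes the remaining vertices one at a time and offers the edges to both ends of the current path. These are free, since each edge offered earlier contains $a$ or has both its vertices on the path.
\end{proof}

We now give a variant of~\cite[Lemma 3.2]{AABCHM} in which the prescribed ends may coincide. As in~\cite{AABCHM,CGHHMM}, the spare round is spent on one P\'osa rotation~\cite{Posa}.

\begin{thm}\label{thm:connect}
Let $A$ be a set of at least $10$ vertices and let $u,w\notin A$. Suppose that all edges inside $A$ and all edges between $A$ and $\{u,w\}$ are free. Offering only such edges, Waiter can force in $|A|+2$ rounds a path from $u$ to $w$ whose set of inner vertices is $A$ (a cycle, if $u=w$). If $u\neq w$, she offers just two edges at $w$.
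\end{thm}

\begin{proof}
Split $A$ into two parts, of sizes $5$ and $s\ge5$.

\head{Stage I:} By Lemma~\ref{lem:path}, Waiter forces Hamilton paths $(p_1,\dots,p_5)$ and $(q_1,\dots,q_s)$ of the two parts. She offers $up_1,up_5$, and by symmetry Client takes $up_1$. She offers $p_5q_1,p_5q_s$, and by symmetry Client takes $p_5q_1$. So far $|A|$ rounds have been played.

\head{Stage II:} Waiter offers $q_sp_1$ and $q_sp_2$. If Client takes $q_sp_i$, he owns both paths
\[ (u,p_1,\dots,p_5,q_1,\dots,q_s)\quad\text{and}\quad(u,p_1,\dots,p_i,q_s,\dots,q_1,p_5,\dots,p_{i+1}). \]
Waiter finishes by offering $wq_s$ and $wp_{i+1}$.

\head{Strategy discussion:} The only edges offered in Stage~I that do not lie inside a part are $up_1,up_5,p_5q_1,p_5q_s$. Since $i+1\in\{2,3\}$, all four edges of Stage~II are free, even if $u=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Apply Theorem~\ref{thm:connect} with $u=w$ and $A=V(K_n)\setminus\{u\}$. The lower bound holds because cycles are uniquely completable.
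\end{proof}

\section{Unbiased pancyclicity game}\label{sec:pan}

As in~\cite{CGHHMM}, we imitate the classical sparse pancyclic graphs (see~\cite{Bondy}), in which chords of doubling lengths are added to a Hamilton cycle. Waiter can prescribe these lengths exactly, by offering a chord together with its shift by one position.

\begin{proof}[Proof of Theorem~\ref{thm:pan}]
The cycle space of a connected graph with $n$ vertices and $n+r$ edges has $2^{r+1}$ elements. Hence pancyclicity requires $r\ge\log_2(n-1)-1$, which is Bondy's lower bound.

For the upper bound let $n$ be large, $m=\lfloor n/3\rfloor$ and $t_j=2^j+2j+1$. Let $k$ be maximal with $t_k\le m-8$, so that $n/7<2^k<n$.

\head{Stage I:} Starting from a vertex $v_2$, Waiter forces the edges $v_2v_1,v_2v_3,v_3v_4,\dots,v_{m-1}v_m$ of a path, in this order. Each time she offers the edges from the first-named vertex to two vertices not touched before. This touches $2m-1$ vertices. She then applies Theorem~\ref{thm:connect} with $u=v_m$, $w=v_1$ and $A$ the set of vertices off the path. After $n+1$ rounds Client owns a Hamilton cycle $(v_1,\dots,v_n)$. All its chords within $\{v_1,\dots,v_m\}$ are free, and only one chord at $v_1$ is claimed.

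\head{Stage II:} For $0\le j<k$, Waiter offers $v_{t_j}v_{t_{j+1}-1}$ and $v_{t_j+1}v_{t_{j+1}}$. For $3\le\ell\le8$, she offers $v_{m-\ell}v_{m-1}$ and $v_{m-\ell+1}v_m$, either of which closes a cycle of length $\ell$.

\head{Stage III:} Put $j_0=k$ and $j_{i+1}=\lceil\log_2j_i\rceil+1$, stopping at the value $3$. For every term $j$ of this decreasing sequence, Waiter offers $v_1v_{t_j}$ and $v_1v_{t_j+1}$.

\head{Stage IV:} Waiter splits $\{t_k+2,\dots,n-1\}$ into $14$ intervals, as equally as possible. For each interval she offers two free edges $v_1v_t$ with $t$ in that interval.

\head{Strategy discussion:} The chords named in Stages~II and~III are distinct and lie within $\{v_1,\dots,v_m\}$, and in Stage~IV at most one index is unavailable. So Waiter can follow the strategy. Stage~III has $O(\log\log n)$ rounds, which makes at most $n+\log_2n+O(\log\log n)$ rounds in total.

For each $j<k$, Client owns a chord of the segment $(v_{t_j},\dots,v_{t_{j+1}})$ that skips exactly $2^j$ vertices. These segments are edge-disjoint. By binary expansion, for $3\le j\le k$,
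\begin{equation}\label{eq:lengths}
\text{if $t\ge t_j$ and $v_1v_t\in C$, then $C$ has cycles of all lengths in $[t-2^j+1,\,t]$.}
\end{equation}
Thus the term $j$ of Stage~III yields all lengths in $[2j+3,t_j]$. As $t_{j_{i+1}}\ge2j_i+3$, these intervals cover $[9,t_k]$. Finally, each interval in Stage~IV has at most $2^{k-1}$ elements. So the sequence formed by $t_k$, the $14$ indices chosen by Client, and $n$ has gaps of at most $2^k$. Now \eqref{eq:lengths} with $j=k$ yields all lengths from $t_k+1$ to $n$.
\end{proof}

\section{Unbiased games involving trees}\label{sec:trees}

We start with a standard dichotomy; compare~\cite[Lemma 2.1]{Kriv} and~\cite[Lemma 5.1]{CGHHMM}.

\begin{lemma}\label{lem:dichotomy}
Let $\Delta\ge2$ and $n>k(\Delta+2)$. Let $F$ be a forest on $n$ vertices without isolated vertices and with $\Delta(F)\le\Delta$. If $F$ has no leaf matching of size $k$, then it contains a path on at least $\frac{n-k(\Delta+2)}{2k}$ vertices, all of degree $2$ in $F$.
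\end{lemma}

\begin{proof}
Let $L$ be the set of leaves, and $S$ the set of non-leaves adjacent to a leaf. Then $|S|$ plus the number of single-edge components is less than $k$, so $|L|\le k\Delta$. All leaves of $F-L$ lie in $S$, so $F-L$ has fewer than $k$ vertices of degree at least $3$. Adding these to $S$ gives a set $S'$ with $|S'|<2k$. Each of the at least $n-k(\Delta+2)$ vertices outside $L\cup S'$ has degree $2$ in both $F$ and $F-L$. Hence $F-L$ is a subdivision of a forest on $S'$. That forest has fewer than $2k$ edges, and we take the one subdivided most often.
\end{proof}

The next lemma does all of the embedding except for the finish.

\begin{lemma}\label{lem:greedy}
Let $F$ be a forest with one root in each component and with $\Delta(F)\le\Delta$. Let $r\ge\Delta$ and $N=v(F)+r$. Playing on $K_N$, Waiter can force a copy of $F$ in $e(F)$ rounds so that the set $A$ of the $r$ unused vertices has the following properties.
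\begin{enumerate}
\item[(i)] All edges inside $A$, and all edges from $A$ to images of childless vertices, are free.
\item[(ii)] Every $a\in A$ satisfies $d_C(a)=0$ and $d_W(a)<\frac{N}{r-\Delta+1}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Waiter maps the roots to arbitrary distinct vertices. She then embeds the other vertices one per round, parents before children. Let $A$ be the current set of unused vertices, and let $x$ be the image of the parent of the next vertex. Call $a\in A$ a \emph{candidate} if $xa$ is free. Waiter picks the two candidates of smallest degree in $W$ and offers their edges to $x$. The candidate chosen by Client becomes the image of the new vertex.

\head{Strategy discussion:} Every offered edge joins the image of a parent to a vertex that is unused at the time. This gives (i). It also shows that the claimed edges between $x$ and $A$ were all rejected in the rounds for earlier children of the same parent, so there are at most $\Delta-1$ of them. Since $|A|\ge r+1$ before each round, there are at least $r-\Delta+2\ge2$ candidates.

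The graph $W$ has fewer than $N$ edges, none of them inside $A$, so $\sum_{a\in A}d_W(a)<N$. At least $r-\Delta+1$ candidates have degree no smaller than either of the two that are picked. Hence both of these have degree less than $N/(r-\Delta+1)$. The degree of an unused vertex grows only when it is picked, and then by one. This gives (ii).
\end{proof}

\begin{thm}\label{thm:forest}
Let $n$ be large, and let $F$ be a forest on $n$ vertices without isolated vertices and with $\Delta(F)\le\frac1{10}\sqrt n$. Then Waiter can force a copy of $F$ in $K_n$ in $e(F)+1$ rounds.
\end{thm}

\begin{proof}
Put $\Delta=\lfloor\sqrt n/10\rfloor$, $q=\lceil\sqrt n\rceil$ and $k=3q$.

\head{Case A -- No leaf matching of size $k$.} We have
\[ \frac{n-k(\Delta+2)}{2k}=\Big(\frac7{60}+o(1)\Big)\sqrt n\ge\Delta+2. \]
By Lemma~\ref{lem:dichotomy}, $F$ contains a path on $\Delta+2$ vertices of degree $2$. Delete its $\Delta$ inner vertices to obtain $F'$. The ends $u,w$ of the path are leaves in different components of $F'$. Choose roots other than $u$ and $w$, so that these two are childless.

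Waiter forces $F'$ by Lemma~\ref{lem:greedy} with $r=\Delta$. By (i) and Theorem~\ref{thm:connect}, she can then join the images of $u$ and $w$ by a path through all $\Delta\ge10$ unused vertices. This takes $e(F')+\Delta+2=e(F)+1$ rounds in total.

\head{Case B -- A leaf matching of size $k$.} Delete one leaf from each edge of the matching to obtain $F'$, and root $F'$ arbitrarily. Waiter reserves a set $Z$ of $q+2$ vertices and forces $F'$ in $K_n-Z$ by Lemma~\ref{lem:greedy}, with $r=2q-2$. All edges at $Z$ remain free. As $r-\Delta+1\ge q$ and $n\le q^2$, property (ii) shows that each vertex of $A$ meets at most $q=|Z|-2$ claimed edges.

Let $X$ consist of the images of the $k$ neighbours of the deleted leaves, and let $Y=A\cup Z$. Theorem~\ref{thm:matching} gives a perfect matching between $X$ and $Y$, which completes the copy of $F$. This takes $e(F')+k+1=e(F)+1$ rounds in total.
\end{proof}

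It remains to show that the extra round can be necessary.

\begin{lemma}\label{lem:tight}
For every $n\ge30$ there is a uniquely completable tree with $n$ vertices and maximum degree $3$.
\end{lemma}

\begin{proof}
For even $n$, start with an edge and repeatedly attach two new leaves to a leaf. All degrees are $1$ or $3$, so Observation~\ref{obs:unique} applies.

For odd $n$, start with the complete binary tree of depth $4$, which has $31$ vertices, and repeatedly give two children to a deepest leaf. In the resulting tree $T$, the root $w$ has degree $2$ and all other degrees are $1$ or $3$. No leaf is within distance $3$ of $w$, while every vertex of depth at least $3$ is a leaf or has a leaf as a child.

Suppose that $T'=T-xy+f\cong T$, where $y$ is a child of $x$ and $f\ne xy$. We obtain a contradiction by showing that the vertex of degree $2$ in $T'$ is within distance $3$ of a leaf.

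If $x\ne w$, the vertices of even degree in $T-xy$ are $w,x,y$. The edge $f$ must join two of them, and $T'$ is connected, so $f=wy$. Thus $x$ has degree $2$ in $T'$. Its other child has depth at least $2$ in $T$, so there is a leaf at most two levels below that child.

If $x=w$, then $y$ is the only vertex of even degree in $T-xy$. Hence $f=y\ell$, where $\ell\neq w$ has degree $2$ in $T'$. So $\ell$ is a leaf of $T$, in the branch not containing $y$. Its sibling is a leaf or has a leaf as a child.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The lower bound is $e(T)$, and the upper bound follows from Theorem~\ref{thm:forest}. The path attains the lower bound by Lemma~\ref{lem:path}. The tree of Lemma~\ref{lem:tight} attains the upper bound by Observation~\ref{obs:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
A $T$-factor $F$ has $\frac{k-1}kn$ edges, which is the lower bound, and Theorem~\ref{thm:forest} gives the upper bound. If $T$ is a path and $k\ge5$, Waiter attains the lower bound by using Lemma~\ref{lem:path} on $n/k$ disjoint sets of $k$ vertices. If $T$ is uniquely completable, then so is $F$, because an edge completing $F-e$ must join its two components of order less than $k$. Hence the trees of Lemma~\ref{lem:tight} attain the upper bound.
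\end{proof}

\head{Remark:} The tree proposed in the arXiv version of~\cite{CGHHMM} as requiring $n$ rounds is a path on $n-4$ vertices with two further leaves at each end. For $n\ge13$ Waiter can force it in $n-1$ rounds. She first forces two disjoint copies of $K_{1,3}$ in six rounds, offering only edges at their centres. By Lemma~\ref{lem:path} she forces a path through the other $n-8$ vertices in $n-9$ rounds. She then assigns one star to each end of this path, and offers the edges from that end to two leaves of its star.

\section{Biased games}\label{sec:biased}

Like~\cite{CGHHMM}, we rely here on a result of Bednarska-Bzd\k{e}ga, Hefetz, Krivelevich and \L uczak. In their game, edges left over after the last full round go to Waiter.

\begin{thm}[Theorem 1.4(ii) in~\cite{BHKL}]\label{thm:BHKL}
There are $c>0$ and $n_0$ such that, whenever $N\ge n_0$ and $b\le cN$, Waiter can force a pancyclic graph, and in particular a Hamilton cycle, in the game on $K_N$ with bias $b$.
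\end{thm}

The matching strategy below is essentially that of~\cite{CGHHMM}. For Hamilton cycles we use two short cycles where~\cite{CGHHMM} uses one, and rotate between them. This removes the need to control degrees along the long path.

\begin{proof}[Proof of Theorem~\ref{thm:biased}]
Fix an even integer $\gamma\ge\max\{6,n_0,1/c\}$, and put $N=\gamma b$, $\delta=1/(4\gamma)$ and $D=2\gamma^2$. On any $N$ vertices spanning only free edges, Theorem~\ref{thm:BHKL} gives a Hamilton cycle in at most $\binom N2/(b+1)\le\gamma^2b$ rounds.

For a perfect matching, Waiter repeatedly offers $b+1$ edges from one unmatched vertex to other unmatched vertices, until $N$ vertices are left. These span only free edges, and a Hamilton cycle on them contains the rest of the matching. For a Hamilton cycle of $K_n$ she plays as follows.

\head{Stage I:} Starting from a vertex $v_2$, Waiter forces the edges $v_2v_1,v_2v_3,v_3v_4,\dots$ of a path on $n-2N$ vertices. Each time she offers $b+1$ free edges from the first-named vertex to vertices off the path. Let $U$ be the set of the $2N$ remaining vertices. All edges inside $U$, and all edges from $U$ to the two ends of the path, are free.

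\head{Stage II:} Waiter splits $U$ into halves $U_1,U_2$ and forces a Hamilton cycle on each. She offers $b+1$ edges from $v_{n-2N}$ to $U_1$, and extends the path along Client's edge and around the first cycle, ending at some $u\in U_1$. She does the same from $u$ to $U_2$. Client now owns a Hamilton path $P_0$ from $v_1$ to some $y_0$, whose last $2N$ vertices form $U$.

\head{Stage III:} For $i=1,\dots,b$, let $z^+$ denote the successor of $z$ on $P_{i-1}$. Waiter offers $b+1$ free edges $y_{i-1}z$, where $z$ lies in the half of $U$ not containing $y_{i-1}$ and $z^+\notin\{y_0,\dots,y_{i-1}\}$. If Client takes $y_{i-1}z$, she sets $P_i=P_{i-1}-zz^++y_{i-1}z$ and $y_i=z^+$. Then $P_i$ is a Hamilton path from $v_1$ to $y_i$ whose last $2N$ vertices again form $U$.

\head{Stage IV:} Waiter offers the free edges $v_1y_0,\dots,v_1y_b$. Each closes a Hamilton cycle.

\head{Strategy discussion:} Before round $i$ of Stage~III, the claimed edges between $U_1$ and $U_2$ form stars of size $b+1$ centred at $u,y_0,\dots,y_{i-2}$. As the $y_j$ are distinct, at most $(b+1)+(i-1)\le2b$ of these edges contain $y_{i-1}$. The condition on $z^+$ excludes at most $b$ further vertices, leaving at least $N-3b\ge b+1$ choices for $z$. The number of rounds is at most $(n-2N-1)+2\gamma^2b+2+b+1\le n+Db$.
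\end{proof}

\section{Concluding remarks}\label{sec:end}

\noindent\textbf{Triangle factors.} We have not revisited the triangle factor game from~\cite{CGHHMM}. Its duration has since been determined asymptotically by Dvo\v{r}\'ak~\cite{Dvorak}.

\head{Trees of larger degree.} With $r=q+\Delta(F)-1$, the argument of Case~B shows that $e(F)+1$ rounds suffice for every $n$-vertex forest $F$ with a leaf matching of size $\Delta(F)+2\lceil\sqrt n\rceil+1$, however large $\Delta(F)$ is. The restriction to degrees of order $\sqrt n$ is needed only for Case~A. In view of~\cite{AABCHM}, this suggests the following.

\begin{problem}
Is there $\varepsilon>0$ such that $\tw(\cF_T,1)\le n$ for all large $n$ and all $n$-vertex trees $T$ with $\Delta(T)\le\varepsilon n$?
\end{problem}

\end{document}
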